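\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]

\title{\bf A short proof of the existence of steady compressible heat-conductive flows
with large forces and small Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dou, Jiang, Jiang and Yang on the steady Navier-Stokes
equations of a heat-conductive ideal gas in a bounded domain of $\R^d$ ($d=2,3$): for external
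forces of any size, the Dirichlet problem has a strong solution when the Mach number is small, and
these solutions approach incompressible flows as the Mach number tends to zero. The idea is to
project the continuity equation onto finitely many Dirichlet eigenfunctions of the Laplacian. One
energy identity then bounds the divergence of the velocity in $H^2$ up to the boundary, and Leray's
argument for incompressible flows does the rest. The only linear problems to be solved are those of
Stokes and Poisson. We also show that the original statement of the pressure limit has to be
corrected by an additive constant, which we identify.
\end{abstract}

\section{Introduction}

We consider a viscous, heat-conductive ideal gas in steady motion in a bounded domain
$\Omega\subset\R^d$ ($d=2,3$) of class $C^4$. In dimensionless variables, its density $\varrho$,
velocity $\bu$ and temperature $\Theta$ obey
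\begin{equation}\label{nsf}
\left\{\begin{array}{l}
\dv(\varrho\bu)=0,\\[1mm]
\varrho\bu\cdot\nabla\bu+\epsilon^{-2}\nabla p=\mu\Delta\bu+\zeta\nabla\dv\bu+\varrho\f+\g,\\[1mm]
\varrho\bu\cdot\nabla\Theta+p\dv\bu=\kappa\Delta\Theta+\epsilon^2\Psi .
\end{array}\right.
\end{equation}
In this system $\epsilon>0$ is the Mach number, $\f$ and $\g$ are given forces, and
$$
p=\varrho\Theta,\qquad \Psi=2\mu|D(\bu)|^2+\lambda(\dv\bu)^2,\qquad
D(\bu)=\tfrac12(\nabla\bu+\nabla\bu^t).
$$
The coefficients are constants with $\kappa>0$, $\mu>0$ and $2\mu+d\lambda\ge0$, so that
$\zeta:=\mu+\lambda\ge0$. The boundary values and the total mass are fixed by
\begin{equation}\label{bc}
\bu=0,\quad \Theta=1\quad\text{on }\partial\Omega,\qquad \int_\Omega\varrho\,dx=|\Omega| .
\end{equation}

Let us recall the work closest to ours; a general account is given in \cite{NS}. For small forces,
strong solutions of the steady compressible equations were constructed by Valli \cite{Valli},
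Beir\~ao da Veiga \cite{BdV}, and Novotn\'y and Padula \cite{NP94}, among others. These authors
reduce a linearized system to elliptic problems coupled with a steady transport equation. Large
potential forces with small nonpotential perturbations were treated in \cite{NP93}.

For general large forces and small Mach number, Choe and Jin \cite{CJ} obtained strong solutions in
the isentropic case. Dou, Jiang, Jiang and Yang \cite{DJJY} extended this to \eqref{nsf},
\eqref{bc}. They split the system into a large incompressible part and a small compressible part,
solve a linearization of the latter by means of a cut-off, artificial viscosity and mollifiers, and
estimate its solution by interior, tangential and normal energy estimates in local coordinates.
Later, Axmann, Mucha and Pokorn\'y \cite{AMP1,AMP2} studied dense fluids with slip boundary
conditions. Huang, Wang and Wang \cite{HWW} studied flows driven by the wall temperature, using
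transport theory, a continuity method in the viscosities and, again, local boundary estimates.

Our purpose is to prove the theorem of \cite{DJJY} without these tools. As in that paper, we state
it for the variables $\rho$ and $\theta$ given by
\begin{equation}\label{var}
\varrho=1+\epsilon\rho,\qquad \Theta=1+\epsilon\theta .
\end{equation}
We write $\av{\phi}$ for the mean value of $\phi$ over $\Omega$, $\|\cdot\|_k$ for the norm of
$H^k=H^k(\Omega)$, and $\bar H^k$ for the functions in $H^k$ with mean zero. Let $\mathbf L$ be the
set of all $(U,P)\in(H^4\cap H^1_0)\times\bar H^3$ such that
\begin{equation}\label{ins}
U\cdot\nabla U-\mu\Delta U+\nabla P=\f+\g,\qquad \dv U=0 .
\end{equation}

\begin{theorem}\label{thm}
Let $\f,\g\in H^2$. There are $\epsilon_0>0$ and $C$, depending only on $\|(\f,\g)\|_2$, $\Omega$,
$\mu$, $\lambda$ and $\kappa$, such that for every $\epsilon\in(0,\epsilon_0)$ the problem
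\eqref{nsf}--\eqref{var} has a solution
$(\rho^\epsilon,\bu^\epsilon,\theta^\epsilon)\in\bar H^2\times(H^3\cap H^1_0)\times(H^3\cap H^1_0)$
with positive density and temperature. These solutions satisfy
\begin{equation}\label{bounds}
\|\bu^\epsilon\|_3\le C,\qquad \|\rho^\epsilon\|_2+\|\theta^\epsilon\|_3\le C\epsilon,\qquad
\|\dv\bu^\epsilon\|_2\le C\epsilon^2
\end{equation}
and
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\ \inf_{(U,P)\in\mathbf L}\Big\{\|\bu^\epsilon-U\|_3+\|\rho^\epsilon\|_2
+\|\theta^\epsilon\|_3+\Big\|\frac{\rho^\epsilon+\theta^\epsilon}{\epsilon}
-\Big\langle\frac{\rho^\epsilon+\theta^\epsilon}{\epsilon}\Big\rangle-P\Big\|_2\Big\}=0 .
\end{equation}
More precisely, every sequence $\epsilon\to0$ has a subsequence along which
\begin{equation}\label{fine}
\bu^\epsilon\to U\ \text{ in }H^3,\qquad \frac{\theta^\epsilon}{\epsilon}\to T\ \text{ in }H^3,\qquad
\frac{\rho^\epsilon+\theta^\epsilon}{\epsilon}\to P+\av{T}\ \text{ in }H^2,
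\end{equation}
where $(U,P)\in\mathbf L$ and $T\in H^3\cap H^1_0$ solves
\begin{equation}\label{T}
-\kappa\Delta T+2U\cdot\nabla T=2\mu|D(U)|^2+U\cdot\nabla P .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
In \cite[Theorem 1.1]{DJJY} (we refer to the arXiv version) the limit \eqref{limit} is written
without subtracting the mean value. In that form it is false in general: Proposition \ref{counter}
gives, in every domain, a smooth force for which no family of solutions satisfies it. The argument
in \cite[Section 4]{DJJY} controls the gradient of the pressure error and then applies Poincar\'e's
inequality, although this error need not have mean zero. Apart from this necessary correction,
Theorem \ref{thm} contains the whole of that theorem. The bounds \eqref{bounds} and the limit of
$\theta^\epsilon/\epsilon$ are additions to it.
\end{remark}

The difficulty is a loss of derivatives. To bound $(\bu,\varrho)$ in $H^3\times H^2$ by the Stokes
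estimate one needs $\dv\bu$ in $H^2$, whereas the continuity equation expresses $\dv\bu$ through
$\bu\cdot\nabla\varrho$, which appears to lie only in $H^1$. Two facts, exploited by Beir\~ao da
Veiga \cite{BdV} for the linearized system, overcome this. First, $\dv\bu$ vanishes on
$\partial\Omega$, so it is enough to estimate $\Delta\dv\bu$. Second, the divergence of the momentum
equation shows that $\Delta\varrho$ is a multiple of $\Delta\dv\bu$, up to smoother terms.

Our contribution is an approximation of the nonlinear problem which retains both facts and is a fixed
point equation for a compact map. We confine $\dv\bu$ to the span of the first $n$ Dirichlet
eigenfunctions. This space consists of functions vanishing on $\partial\Omega$ and is invariant under
$\Delta$. An energy identity then gives $\|\dv\bu\|_2\le C_R\epsilon^2$ for approximate solutions in
any ball of radius $R$, uniformly in $n$. For small $\epsilon$, Leray's a priori estimates for
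incompressible flows \cite{Leray} therefore keep these solutions away from the boundary of a large
ball, and a fixed point exists. We never solve a transport equation or a linearized compressible
system, and we need neither a splitting of the unknowns nor local coordinates. The scaling by
$\epsilon^2$ used below is that of \cite{CJ}, and the mass is adjusted by a constant in the pressure
as in \cite{HWW}.

Section 2 introduces the approximate problem and proves the two estimates. Section 3 gives the
existence of solutions. Section 4 treats the incompressible limit and the counterexample.

\medskip
{\it Notations:} Integrals are over $\Omega$. The letter $C$ stands for constants depending only on
$\Omega,\mu,\lambda,\kappa$ and $\|(\f,\g)\|_2$. Constants $C_R$ and $\delta_R$ may depend in addition
on a radius $R$, but on nothing else. As $d\le3$, the embeddings $H^2\subset H^1$ and
$H^2\subset C(\overline\Omega)$ are compact, $H^1\subset L^6$, and
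\begin{equation}\label{prod}
\|\phi\psi\|_k\le C\|\phi\|_2\|\psi\|_k\quad(k=0,1,2),\qquad \|\phi\psi\|_0\le C\|\phi\|_1\|\psi\|_1 .
\end{equation}

\section{The approximate problem and its uniform estimates}

Put $\delta=\epsilon^2$. Our unknown is $z=(\bu,\pi,\vartheta)$, where $\pi$ is the scaled pressure
with its mean removed and $\vartheta$ is the scaled temperature. It belongs to the reflexive space
$$
X=(H^3\cap H^1_0)^d\times\bar H^2\times(H^3\cap H^1_0),\qquad
\|z\|_X=\|\bu\|_3+\|\pi\|_2+\|\vartheta\|_3 ,
$$
whose closed ball with centre $0$ and radius $R$ is denoted by $B_R$. From $z$ and $\delta$ we define
\begin{equation}\label{def}
\Theta=1+\delta\vartheta,\qquad m=\frac{\av{(\vartheta-\pi)/\Theta}}{\av{1/\Theta}},\qquad
r=\frac{\pi+m-\vartheta}{\Theta},\qquad \varrho=1+\delta r ,
\end{equation}
provided $\Theta>0$. Then $\av{r}=0$ and $p=\varrho\Theta=1+\delta(\pi+m)$. We also set
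$$
F=\varrho\f+\g-\varrho\bu\cdot\nabla\bu,\qquad G=\Psi-2\varrho\bu\cdot\nabla\vartheta .
$$
Whenever $\dv(\varrho\bu)=0$, we have
\begin{equation}\label{work}
p\dv\bu=-\Theta\,\bu\cdot\nabla\varrho=\varrho\bu\cdot\nabla\Theta-\bu\cdot\nabla p .
\end{equation}
Using this in the energy equation, we see that $(\rho,\bu,\theta)=(\epsilon r,\bu,\epsilon\vartheta)$
solves \eqref{nsf}--\eqref{var} as soon as $z\in X$ solves
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\mu\Delta\bu-\zeta\nabla\dv\bu+\nabla\pi=F,\\[1mm]
\dv\bu=-\delta\dv(r\bu),\\[1mm]
-\kappa\Delta\vartheta=G+\bu\cdot\nabla\pi .
\end{array}\right.
\end{equation}

The following lemma serves for every passage to the limit in this paper.

\begin{lemma}\label{lmN}
For each $R>0$ there is $\delta_R\in(0,1]$ with the following properties.

{\rm(i)} If $z\in B_R$ and $0\le\delta\le\delta_R$, then $\Theta\ge1/2$, $\varrho\ge1/2$ and
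$$
\|\Theta^{-1}\|_2+\|\nabla\Theta^{-1}\|_{L^\infty}+\|r\|_2+\|F\|_2+\|G\|_2\le C_R .
$$

{\rm(ii)} Let $z_j\in B_R$ and $\delta_j\in[0,\delta_R]$, with $z_j\rightharpoonup z$ weakly in $X$
and $\delta_j\to\delta$. Then the associated quantities satisfy $m_j\to m$,
$(r_j,F_j,G_j)\to(r,F,G)$ in $H^1$, and
$$
\dv(r_j\bu_j)\to\dv(r\bu),\qquad \bu_j\cdot\nabla\pi_j\to\bu\cdot\nabla\pi\qquad\text{in }L^2 .
$$
\end{lemma}

\begin{proof}
(i) Since $\|\vartheta\|_{W^{1,\infty}}\le CR$, we have $1/2\le\Theta\le3/2$ for small $\delta_R$.
Then $m$ is bounded, and $\nabla\Theta^{-1}=-\delta\Theta^{-2}\nabla\vartheta$ is bounded in
$L^\infty\cap H^1$. The bounds for $r$, $F$ and $G$ follow from \eqref{prod}. Decreasing $\delta_R$
gives $\varrho\ge1/2$.

(ii) By compact embedding, $\bu_j$, $\nabla\bu_j$, $\pi_j$, $\vartheta_j$ and $\nabla\vartheta_j$
converge uniformly. Hence $m_j\to m$, and $(r_j,F_j,G_j)\to(r,F,G)$ in $L^2$. This sequence is bounded
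in $H^2$, so it converges in $H^1$. The same is true of $\pi_j$, and the last two limits follow.
\end{proof}

\subsection{Linearized equations}

We use the classical theory of the Stokes problem (\cite{Cat}, \cite[Theorem IV.5.8]{BF}) and of the
Poisson equation (\cite[Chapter 8]{GT}) in the following form.

\begin{lemma}\label{lmS}
Let $k\in\{0,1,2\}$, $\Phi\in (H^k)^d$, $\sigma\in\bar H^{k+1}$ and $\phi\in H^k$. The problems
$$
-\mu\Delta\bu-\zeta\nabla\dv\bu+\nabla\pi=\Phi,\quad \dv\bu=\sigma
\qquad\text{and}\qquad -\kappa\Delta\vartheta=\phi
$$
have unique solutions with $\bu,\vartheta\in H^{k+2}\cap H^1_0$ and $\pi\in\bar H^{k+1}$, and
$$
\|\bu\|_{k+2}+\|\pi\|_{k+1}\le C(\|\Phi\|_k+\|\sigma\|_{k+1}),\qquad
\|\vartheta\|_{k+2}\le C\|\phi\|_k .
$$
\end{lemma}

\noindent(The first problem is the usual Stokes problem with force $\Phi+\zeta\nabla\sigma$.)

Let $e_1,e_2,\dots\in H^2\cap H^1_0$ be an orthonormal basis of $L^2$ with $-\Delta e_i=\alpha_ie_i$
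and $e_1>0$. Let $\Pi_n$ be the orthogonal projection of $L^2$ onto
$V_n=\operatorname{span}\{e_1,\dots,e_n\}$. The Stokes problem requires $\av{\sigma}=0$, so we modify
$\Pi_n$ to preserve mean values:
$$
J_n\phi=\Pi_n\phi+c_n(\phi)e_1\in V_n,\qquad c_n(\phi)=\frac{\av{\phi-\Pi_n\phi}}{\av{e_1}} .
$$
We have $|c_n(\phi)|\le C\|\phi-\Pi_n\phi\|_0\le C\|\phi\|_0$. Also
$\|\nabla\Pi_n\psi\|_0\le\|\nabla\psi\|_0$ for $\psi\in H^1_0$, because $\Pi_n$ is orthogonal for the
Dirichlet inner product as well. Thus, for $\phi\in L^2$ and $\psi\in H^1_0$,
\begin{equation}\label{J}
\av{J_n\phi}=\av{\phi},\qquad \|J_n\phi\|_0\le C\|\phi\|_0,\qquad J_n\phi\to\phi\ \text{ in }L^2,\qquad
\|J_n\psi\|_1\le C\|\psi\|_1 .
\end{equation}
If $\psi\in H^1_0$ and $\Delta\psi\in L^2$, then
$\int e_i\Delta\psi\,dx=-\int\nabla e_i\cdot\nabla\psi\,dx=-\alpha_i\int e_i\psi\,dx$, and hence
\begin{equation}\label{comm}
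\Delta J_n\psi=\Pi_n\Delta\psi-\alpha_1c_n(\psi)e_1 .
\end{equation}

For $0<\delta\le\delta_R$ and $z\in B_R$, let $S_n(z)=(\bu',\pi',\vartheta')\in X$ be the solution of
\begin{equation}\label{lin}
\left\{\begin{array}{l}
-\mu\Delta\bu'-\zeta\nabla\dv\bu'+\nabla\pi'=F,\\[1mm]
\dv\bu'=-\delta J_n\dv(r\bu),\\[1mm]
-\kappa\Delta\vartheta'=G+J_n(\bu\cdot\nabla\pi),
\end{array}\right.
\end{equation}
where the right-hand sides are computed from $z$. They belong to $H^1$, $\bar H^2$ and $H^1$
respectively, since $\av{\dv(r\bu)}=0$. So $S_n:B_R\to X$ is well defined by Lemma \ref{lmS}.

In the rest of this section we estimate the points $z\in B_R$ with $z=tS_n(z)$ for some $t\in[0,1]$,
that is, the solutions of
\begin{equation}\label{app}
\left\{\begin{array}{l}
-\mu\Delta\bu-\zeta\nabla\dv\bu+\nabla\pi=tF,\\[1mm]
\dv\bu=-t\delta J_n\dv(r\bu),\\[1mm]
-\kappa\Delta\vartheta=tG+tJ_n(\bu\cdot\nabla\pi).
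\end{array}\right.
\end{equation}
All constants will be independent of $n$, $t$ and $\delta$.

\subsection{Estimate of $\|\dv\bu\|_2$}

\begin{lemma}\label{lmD}
If $0<\delta\le\delta_R$ and $z\in B_R$ solves \eqref{app}, then $\|\dv\bu\|_2\le C_R\delta$.
\end{lemma}

\begin{proof}
Set $s=\dv\bu$, $\omega=\Delta s$, $h=\dv(r\bu)=\bu\cdot\nabla r+rs$ and $\nu=\mu+\zeta$. By
$\eqref{app}_2$, both $s$ and $\omega$ lie in $V_n\subset H^2\cap H^1_0$. As $\bu$ and $s$ vanish on
$\partial\Omega$, we have $h\in H^1_0$, and $\|h\|_1\le C_R$.

The divergence of $\eqref{app}_1$ reads $\Delta\pi=\nu\omega+t\dv F$. Applying $\Delta$ to
$\Theta r=\pi+m-\vartheta$, we therefore get
$$
\Delta r=\frac{\nu\omega}{\Theta}+b,\qquad
b=\frac1\Theta\big(t\dv F-\varrho\Delta\vartheta-2\delta\nabla\vartheta\cdot\nabla r\big).
$$
Here $\|b\|_1\le C_R$ by Lemma \ref{lmN} and \eqref{prod}. In particular $\Delta r\in H^1$. By the
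Leibniz rule for distributions,
$$
\Delta h=\nu\,\bu\cdot\nabla\frac{\omega}{\Theta}+\ell,\qquad
\ell=\bu\cdot\nabla b+2\nabla\bu:\nabla^2r+\Delta\bu\cdot\nabla r+\Delta(rs),
$$
and \eqref{prod} gives $\|\ell\|_0\le C_R$. So $\Delta h\in L^2$, and \eqref{comm} applies to $h$.

We now apply $\Delta$ to $s=-t\delta J_nh$ and test with $\omega=\Pi_n\omega$:
$$
\|\omega\|_0^2=-t\delta\nu\int\omega\,\bu\cdot\nabla\frac{\omega}{\Theta}\,dx
-t\delta\int\omega\big(\ell-\alpha_1c_n(h)e_1\big)dx .
$$
The second integral is bounded by $C_R\|\omega\|_0$. In the first, an integration by parts removes the
derivative from $\omega$:
$$
\Big|\int\omega\,\bu\cdot\nabla\frac{\omega}{\Theta}\,dx\Big|
=\frac12\Big|\int\omega^2\big(\bu\cdot\nabla\Theta^{-1}-s\,\Theta^{-1}\big)dx\Big|
\le C_R\|\omega\|_0^2\le C_R\|\omega\|_0 ,
$$
where the last step uses $\|\omega\|_0\le C\|\bu\|_3\le CR$. Hence $\|\omega\|_0\le C_R\delta$. Finally,
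$s\in H^2\cap H^1_0$, so $\|s\|_2\le C\|\omega\|_0$ by Lemma \ref{lmS}.
\end{proof}

\subsection{Boundedness of $(\bu,\pi,\vartheta)$}

\begin{lemma}\label{lmB}
There is a constant $K$, depending only on $\Omega,\mu,\lambda,\kappa$ and $\|(\f,\g)\|_2$, with the
following property. For each $R>0$ one can decrease $\delta_R>0$ so that, for $0<\delta\le\delta_R$,
every solution $z\in B_R$ of \eqref{app} satisfies $\|z\|_X\le K$.
\end{lemma}

\begin{proof}
Write $F=\f+\g-\bu\cdot\nabla\bu+F_*$ and $G=\Psi-2\bu\cdot\nabla\vartheta+G_*$, where
$F_*=\delta r(\f-\bu\cdot\nabla\bu)$ and $G_*=-2\delta r\,\bu\cdot\nabla\vartheta$. With $s=\dv\bu$,
Lemmas \ref{lmN} and \ref{lmD} give
\begin{equation}\label{small}
\|s\|_2+\|F_*\|_1+\|G_*\|_1+\int|s|\big(|\pi|+|\bu|^2+\vartheta^2\big)dx\le C_R\delta\le1
\end{equation}
once $\delta_R$ is small enough. From now on we use only \eqref{app} and \eqref{small}, so no further
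constant depends on $R$.

Testing $\eqref{app}_1$ with $\bu$ yields
$$
\mu\|\nabla\bu\|_0^2+\zeta\|s\|_0^2
=t\int(\f+\g+F_*)\cdot\bu\,dx+\int s\Big(\pi+\frac t2|\bu|^2\Big)dx\le C\|\bu\|_0+1 ,
$$
so $\|\bu\|_1\le C$ by Poincar\'e's inequality. Consequently
$$
\|\bu\cdot\nabla\bu\|_0\le\|\bu\|_{L^6}\|\nabla\bu\|_{L^2}^{1/2}\|\nabla\bu\|_{L^6}^{1/2}
\le C\|\bu\|_2^{1/2}.
$$
Lemma \ref{lmS} with $k=0$ gives $\|\bu\|_2\le C(1+\|\bu\|_2^{1/2})$, and thus $\|\bu\|_2\le C$. With
$k=1$ it gives
$$
\|\bu\|_3+\|\pi\|_2\le C(1+\|\bu\cdot\nabla\bu\|_1)\le C(1+\|\bu\|_2^2)\le C .
$$

Equation $\eqref{app}_3$ is $-\kappa\Delta\vartheta=t(Q-2\bu\cdot\nabla\vartheta)$ with
$Q=\Psi+G_*+J_n(\bu\cdot\nabla\pi)$. Since $\bu\cdot\nabla\pi\in H^1_0$, the last bound and \eqref{J}
show that $\|Q\|_1\le C$. Testing with $\vartheta$, we find
$$
\kappa\|\nabla\vartheta\|_0^2=t\int Q\vartheta\,dx+t\int s\vartheta^2dx\le C\|\vartheta\|_0+1 ,
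$$
so $\|\vartheta\|_1\le C$. By Lemma \ref{lmS} and \eqref{prod},
$\|\vartheta\|_{k+2}\le C(1+\|\vartheta\|_{k+1})$ for $k=0,1$. Hence $\|\vartheta\|_3\le C$.
\end{proof}

\section{Existence for the nonlinear problem}

We need the Leray-Schauder principle for a ball.

\begin{theorem}\label{LS}
Let $S:B_R\to X$ be continuous with relatively compact range. If $z\ne tS(z)$ whenever $\|z\|_X=R$ and
$0<t<1$, then $S$ has a fixed point in $B_R$.
\end{theorem}

Indeed, the composition of $S$ with the radial retraction onto $B_R$ has a fixed point $z$ by
Schauder's theorem \cite[Corollary 11.2]{GT}. If $\|S(z)\|_X>R$, then $\|z\|_X=R$ and $z=tS(z)$ with
$t=R/\|S(z)\|_X$, which is excluded. So $z=S(z)$.

Take $K$ from Lemma \ref{lmB}, and fix from now on
$$
R=K+1,\qquad \epsilon_0=\sqrt{\delta_R}\,.
$$

\begin{prop}\label{exist}
For $0<\delta<\epsilon_0^2$, the system \eqref{sys} has a solution $z\in B_R$ with
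$\|\dv\bu\|_2\le C\delta$.
\end{prop}

\begin{proof}
Fix $n$, and let $z_j\rightharpoonup z$ weakly in $B_R$. By Lemma \ref{lmN}(ii), and because $V_n$ is
finite-dimensional, the right-hand sides of \eqref{lin} converge in $H^1\times\bar H^2\times H^1$. So
$S_n(z_j)\to S_n(z)$ strongly in $X$ by Lemma \ref{lmS}. Since $B_R$ is weakly sequentially compact,
$S_n$ is continuous and has relatively compact range. By Lemma \ref{lmB}, the equation $z=tS_n(z)$ has
no solution of norm $R$. Theorem \ref{LS} provides $z_n=S_n(z_n)\in B_R$.

Along a subsequence, $z_n\rightharpoonup z\in B_R$. By \eqref{J}, $J_n\phi_n\to\phi$ in $L^2$ whenever
$\phi_n\to\phi$ in $L^2$. Lemma \ref{lmN}(ii) therefore lets us pass to the limit in \eqref{app} with
$t=1$, and $z$ solves \eqref{sys}. The bound of Lemma \ref{lmD} is preserved under weak convergence.
\end{proof}

For $\epsilon\in(0,\epsilon_0)$, choose such a solution $z^\epsilon$ with $\delta=\epsilon^2$, and put
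$\rho^\epsilon=\epsilon r^\epsilon$ and $\theta^\epsilon=\epsilon\vartheta^\epsilon$. In view of Lemma
\ref{lmN}(i), this proves the existence statement of Theorem \ref{thm} and the bounds \eqref{bounds}.

\section{Incompressible limit}

Any sequence $\epsilon\to0$ has a subsequence along which $z^\epsilon\rightharpoonup(U,P,T)$ weakly in
$X$. Then $\dv U=0$ by \eqref{bounds}. Lemma \ref{lmN}(ii), with limit value $\delta=0$, gives
$m^\epsilon\to\av{T}$ and
$$
F^\epsilon\to F^0=\f+\g-U\cdot\nabla U,\qquad
G^\epsilon\to G^0=2\mu|D(U)|^2-2U\cdot\nabla T\qquad\text{in }H^1 .
$$
Passing to the limit in \eqref{sys}, we obtain \eqref{ins} and \eqref{T}. Since $F^0\in H^2$, Lemma
\ref{lmS} shows that $(U,P)\in H^4\times\bar H^3$, so $(U,P)\in\mathbf L$. The same lemma, applied to
the differences, gives first
$$
\|\bu^\epsilon-U\|_3+\|\pi^\epsilon-P\|_2\le C\big(\|F^\epsilon-F^0\|_1+\|\dv\bu^\epsilon\|_2\big)\to0
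$$
and then
$$
\|\vartheta^\epsilon-T\|_3\le
C\big(\|G^\epsilon-G^0\|_1+\|\bu^\epsilon\cdot\nabla\pi^\epsilon-U\cdot\nabla P\|_1\big)\to0 .
$$
Finally, by \eqref{def},
\begin{equation}\label{press}
\frac{\rho^\epsilon+\theta^\epsilon}{\epsilon}=r^\epsilon+\vartheta^\epsilon
=\pi^\epsilon+m^\epsilon-\epsilon^2r^\epsilon\vartheta^\epsilon\to P+\av{T}\qquad\text{in }H^2 .
\end{equation}
This proves \eqref{fine}. Together with \eqref{bounds}, it shows that the infimum in \eqref{limit}
tends to zero along a subsequence of every sequence $\epsilon\to0$. Hence \eqref{limit} holds, and
Theorem \ref{thm} is proved. \qed

\medskip
It remains to justify Remark \ref{rem}. The reason for the constant is that friction heats the gas,
which at fixed mass raises its mean pressure by an amount of order $\epsilon^2$.

\begin{prop}\label{counter}
Let $V\in C_0^\infty(\Omega)^d$ be a nonzero divergence-free field with $\|\nabla V\|_{L^\infty}$
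sufficiently small, and let $\f=0$, $\g=V\cdot\nabla V-\mu\Delta V$. There is no sequence of solutions
$(\rho^\epsilon,\bu^\epsilon,\theta^\epsilon)\in\bar H^2\times(H^3\cap H^1_0)\times(H^3\cap H^1_0)$ of
\eqref{nsf}--\eqref{var}, with $\epsilon\to0$, such that
$$
\inf_{(U,P)\in\mathbf L}\Big\{\|\bu^\epsilon-U\|_3+\|\rho^\epsilon\|_2+\|\theta^\epsilon\|_3
+\Big\|\frac{\rho^\epsilon+\theta^\epsilon}{\epsilon}-P\Big\|_2\Big\}\to0 .
$$
\end{prop}

\begin{proof}
If $(U,P)\in\mathbf L$ and $W=U-V$, then
$$
\mu\|\nabla W\|_0^2=-\int(W\cdot\nabla V)\cdot W\,dx\le c_\Omega\|\nabla V\|_{L^\infty}\|\nabla W\|_0^2 ,
$$
with $c_\Omega$ the constant of Poincar\'e's inequality. So $\mathbf L=\{(V,0)\}$ if
$c_\Omega\|\nabla V\|_{L^\infty}<\mu$.

Suppose that such a sequence exists. Put $\vartheta^\epsilon=\theta^\epsilon/\epsilon$ and
$q^\epsilon=(p^\epsilon-1)/\epsilon^2=(\rho^\epsilon+\theta^\epsilon)/\epsilon+\rho^\epsilon\theta^\epsilon$.
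Then $\bu^\epsilon\to V$ in $H^3$, while $\varrho^\epsilon\to1$ and $q^\epsilon\to0$ in $H^2$. Since
$\av{\rho^\epsilon}=0$, we also have $\av{\vartheta^\epsilon}\to0$. By \eqref{work}, the energy
equation is
$$
-\kappa\Delta\vartheta^\epsilon+2\varrho^\epsilon\bu^\epsilon\cdot\nabla\vartheta^\epsilon
=\Psi^\epsilon+\bu^\epsilon\cdot\nabla q^\epsilon ,
$$
and its right-hand side tends to $2\mu|D(V)|^2$ in $L^2$. Testing with $\vartheta^\epsilon$ and using
$\dv(\varrho^\epsilon\bu^\epsilon)=0$, we see that $\vartheta^\epsilon$ is bounded in $H^1_0$. A weak
limit point $T\in H^1_0$ satisfies
$$
-\kappa\Delta T+2V\cdot\nabla T=2\mu|D(V)|^2,\qquad \av{T}=0 .
$$
Testing with $\min(T,0)$ gives $T\ge0$, so $T=0$. Then $\|\nabla V\|_0^2=2\|D(V)\|_0^2=0$, which
contradicts $V\ne0$.
\end{proof}

\begin{remark}
One can instead keep the limit exactly as written in \cite{DJJY} and give up the exact mass
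constraint. Take $m=0$ in \eqref{def}. The proof of Theorem \ref{thm} is unchanged, except that
$\av{\rho^\epsilon}$ is now $O(\epsilon)$ rather than $0$, and the limit in \eqref{press} is $P$.
\end{remark}

\end{document}
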